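\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\def\labelenumi{(\arabic{enumi})}

\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\co}{\mathcal O}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cu}{\mathcal U}
\newcommand{\ot}{\otimes}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\GG}{\mathbf G}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ad}{\operatorname{Ad}}
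\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Group schemes over discrete valuation rings]{Affine flat group schemes over discrete valuation rings: classification, finiteness and the inverse Galois problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a complete discrete valuation ring with algebraically closed residue field. In residue characteristic zero we classify all affine flat group schemes over $R$ whose generic fibre is of finite type, by means of Lie lattices. In arbitrary characteristic we show that a prudent group scheme with reduced special fibre and semisimple generic fibre is of finite type, unless its integral points have a compact projection. A few Dynkin types are excluded when the fraction field has characteristic $2$ or $3$. Finally we solve the inverse problem of differential Galois theory over $\CC[[t]]$: every affine flat group scheme whose generic fibre is of finite type is the full differential Galois group of a connection on a curve.
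\end{abstract}
\maketitle

\section{Introduction}

Tannakian duality over a discrete valuation ring $R$ produces affine flat group schemes. These often fail to be of finite type even when the generic fibre is of finite type; the differential Galois group of $y'=\pi y$ is the standard example \cite{Andre}. Duong, Hai and dos Santos began a study of such groups in \cite{DHdS} and \cite{HdS}. The latter paper proves that, in residue characteristic zero, each of them is the N\'eron blowup of a formal subgroup of a group of finite type. It also proves that differential Galois groups on proper schemes are \emph{prudent}: no nonzero function on them is divisible by all powers of $\pi$. We answer three questions which this leaves open. Throughout, $R$ is complete with fraction field $K$ and algebraically closed residue field $k$. A \emph{model} of a linear algebraic $K$-group $H$ is an affine flat $R$-group scheme with generic fibre $H$.

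\vspace{.2cm}
\noindent(\textbf{CL}) ``Classification'': What are all the models of $H$?

Suppose that ${\rm char}\,k=0$. Theorem \ref{class} shows that $G\mapsto\Lie G$ is a bijection from the models with connected special fibre to the finitely generated Lie $R$-subalgebras of $\Lie H$, \emph{of any rank}, which satisfy an integral form of Chevalley's condition on replicas. A general model involves finitely many additional cosets. The model is of finite type exactly when its Lie algebra has full rank. It follows that \emph{a prudent model can fail to be of finite type only because of the characters of $H^\circ$} (Corollary \ref{finite}). This was known for unipotent $H$ \cite[Corollary 6.22]{HdS}. It also settles the question (\textbf{SA}) of \cite{HdS} for Tannakian envelopes: the envelope of a finitely generated group is strictly pro-algebraic if and only if all its subgroups of finite index have finite abelianization (Corollary \ref{SA}).

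\vspace{.2cm}
\noindent(\textbf{FT}) ``Finite type'': Which of these finiteness results survive in residue characteristic $p$?

Here the blowup theorem is false \cite[Remark 3.4]{HdS} and Lie algebras no longer determine models. There are also new groups of infinite type, such as the one whose functions are the polynomials with integral values on ${\rm SL}_2(\ZZ_p)$. Theorem \ref{rigid} says that for semisimple $H$ such compact subgroups are the only obstruction: \emph{a prudent model with reduced special fibre is smooth and of finite type, unless its group of $R$-points has relatively compact image in a simple factor.} We exclude the types which admit a very special isogeny; this matters only if ${\rm char}\,K$ is $2$ or $3$. The theorem applies to every bounded Zariski dense subgroup of $H(K)$, and to differential Galois groups on proper schemes in all characteristics (Corollaries \ref{abstract} and \ref{proper}).

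The finiteness theorems of Prasad--Yu \cite{PY} and Fakhruddin \cite{Fa} assume that the two fibres have the same dimension, whereas here this is the main point to be proved. Pink's theorem \cite{Pink} describes the compact Zariski dense subgroups over local fields, and so concerns the other side of our alternative.

\vspace{.2cm}
\noindent(\textbf{IP}) ``Inverse problem'': Which group schemes are full differential Galois groups?

Examples over $R=\CC[[t]]$ were computed in \cite{DHdS}, \cite{HdS} and \cite{HdS2}. Theorem \ref{inverse} shows that \emph{every model of every linear algebraic group occurs}, on a smooth curve, and that it occurs on a proper scheme if and only if it is prudent. The corresponding results over a field are due to C. and M. Tretkoff \cite{TT} for $\CC(x)$, and to Harbater, Hartmann and Maier \cite{HHM} for $K(x)$.

\vspace{.2cm}
We end with a summary of the sections and of the ideas they borrow. Section \ref{prelim} collects known results. Section \ref{lie} treats (\textbf{CL}); describing a model by its distributions goes back to Bruhat and Tits \cite{BT} in the smooth case. Section \ref{semisimple} treats (\textbf{FT}) and is the technical heart of the paper. Its use of the adjoint representation and of traces is inspired by Weisfeiler \cite{We} and Pink, but compactness is replaced by a valuation-theoretic notion which we call thickness. Section \ref{galois} draws the consequences for Galois groups. Section \ref{patch} treats (\textbf{IP}) by rigid patching, in the tradition of Harbater and of \cite{HHM}.

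\subsection*{Notations, conventions and standard terminology}
\begin{enumerate}
\item The uniformizer of $R$ is $\pi$, the valuation is $v$, and $R_n=R/(\pi^{n+1})$.
\item $H$ is a smooth affine $K$-group of finite type, not necessarily connected, and $\g h=\Lie H$. Representations are finitely generated.
\item For a model $G$ we regard $R[G]$ as a subring of $K[H]$. We regard $H(K)$ and $\g h$ as subsets of the convolution algebra $K[H]^*$, and put $\Lie G=\{x\in\g h:\langle x,R[G]\rangle\subset R\}$.
\item For $\Ga\subset H(K)$ we put $\Int(\Ga)=\{f\in K[H]:f(\Ga)\subset R\}$.
\item Let $\ce$ be a vector bundle with an action of $\cd(X/R)$, on a smooth $R$-scheme $X$ with geometrically connected fibres and an $R$-point $x_0$. Its full differential Galois group $\Gal'(\ce)$ is the Tannakian group, at $x_0$, of the category $\langle\ce\rangle_\ot$ of subquotients of sums of tensor products of $\ce$ and $\ce^\vee$.
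\item The numbering of \cite{HdS} is that of the version of 27 August 2020.
\end{enumerate}

\section{Preliminary material}\label{prelim}

\subsection{Standard sequences}\label{standard}
Every model $G$ maps to a model $G_0$ of finite type. Define $G_{n+1}$ inductively as the N\'eron blowup of $G_n$ along the image $B_n$ of $G_k$. Then $G=\varprojlim G_n$ \cite[Theorem 2.11]{DHdS}, \cite{WW}. If $G_0$ is smooth and $G_k$ is reduced, all the $B_n$ and $G_n$ are smooth, and $\Lie G_{n+1}$ is the inverse image of $\Lie B_n$ in $\Lie G_n$; see \cite[3.2]{BLR}.

\subsection{Results of Hai and dos Santos}
We call $G$ \emph{prudent} if $\g d(G)=\bigcap_n\pi^nR[G]$ is zero. This agrees with the original definition, and for a model it means that $R[G]$ is a free $R$-module \cite[Proposition 6.19 and Theorem 6.1]{HdS}.

\begin{thm}[{\cite[Theorems 3.1, 6.20 and 5.10]{HdS}}]\label{HdS}\leavevmode
\begin{enumerate}
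\item If ${\rm char}\,k=0$ and $G$ is a model, every $G\ot R_n$ is of finite type, and hence smooth.
\item If $X$ is proper, $\Gal'(\ce)$ is prudent.
\item If $X$ is proper and $R=\CC[[t]]$, the coherent $\cd(X/R)$-modules form a tensor category equivalent to the representations of $\pi_1(X_k^{\rm an},x_0)$ over $R$. The fibre at $x_0$ corresponds to the forgetful functor.
\end{enumerate}
\end{thm}

\subsection{Models defined by integrality conditions}
Let $L\subset\g h$ be a Lie $R$-subalgebra and $\Phi\subset H(K)$ a subgroup normalizing $L$. Let $D\subset K[H]^*$ be the $R$-algebra which they generate, and let $E_V$ be its image in $\End V$, for a representation $V$ of $H$.

\begin{lem}\label{hopf}
Suppose that every $E_V$ is a finite $R$-module. Then $\{f\in K[H]:\langle D,f\rangle\subset R\}$ is the ring of a model $G(L,\Phi)$ of $H$. Each $R$-point of this model acts on $V$ by an element of $E_V$.
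\end{lem}
\begin{proof}
Call this set $\co$. It is a ring stable under the antipode, as $D$ is generated by primitive and group-like elements. Let $C\subset K[H]$ be a subcoalgebra of finite dimension. The image of $D$ in $C^*$ is finite over $R$. Complete an $R$-basis $e_1,\dots,e_a$ of it to a $K$-basis of $C^*$, with dual basis $(f_i)$. Then
\[
C\cap\co=\bigoplus_{i\le a}Rf_i\oplus\bigoplus_{i>a}Kf_i .
\]
This gives $\co\ot K=K[H]$ and the last assertion. For $f\in C\cap\co$ we have $\Delta f=\sum\langle e_ie_j,f\rangle f_i\ot f_j$, and the coefficients with $i,j\le a$ lie in $R$. Hence $\Delta f\in\co\ot\co$.
\end{proof}

\section{The classification in residue characteristic zero}\label{lie}
In this section ${\rm char}\,k=0$.

\subsection{Lie lattices and replicas}
Call $x\in\g h$ \emph{bounded} if its eigenvalues in one faithful representation, and hence in all representations, are integral over $R$. Hensel's lemma then decomposes each representation as $V=\bigoplus_{\lambda\in k}V_\lambda$, where the eigenvalues of $x$ on $V_\lambda$ reduce to $\lambda$. The projectors are polynomials in $x|_V$ with coefficients in $R$. These decompositions are functorial, and $V_\lambda\ot W_\mu\subset(V\ot W)_{\lambda+\mu}$. So for each $\QQ$-linear map $\varphi:k\to\QQ$ there is a unique $x^\varphi\in\g h$ which acts on every $V_\lambda$ as $\varphi(\lambda)$. We call the $x^\varphi$ the \emph{residual replicas} of $x$.

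\begin{dfn}
An \emph{algebraic lattice} in $\g h$ is a finitely generated Lie $R$-subalgebra, of any rank, which consists of bounded elements and contains their residual replicas.
\end{dfn}

\begin{lem}\label{lieG}
Let $G$ be a model. Then $\Lie G$ is an algebraic lattice, its reduction is $\Lie G_k$, the map $G(R)\to G(k)$ is onto, and $R[G]=\Int(G(R))$.
\end{lem}
\begin{proof}
By Theorem \ref{HdS}(1), $\Lie G=\varprojlim\Lie(G\ot R_n)$ is free with reduction $\Lie G_k$, and $k$-points lift to $R$-points. So a function in $R[G]$ whose values on $G(R)$ lie in $\pi R$ is divisible by $\pi$. This gives the last equality.

Every representation of $H$ contains a $G$-stable lattice, and the matrix coefficients of such lattices span $R[G]$. An element $x\in\Lie G$ preserves these lattices, so it is bounded. Each $x^\varphi$ acts on them as a polynomial in $x$ over $R$, so $x^\varphi\in\Lie G$.
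\end{proof}

\begin{prp}\label{GL}
Let $L$ be an algebraic lattice. Then $G_L=G(L,\{e\})$ is defined, has connected special fibre, and satisfies $\Lie G_L=L$.
\end{prp}
\begin{proof}
The module $E_V$ is spanned by the ordered monomials in a basis of $L$. By Cayley--Hamilton the exponents can be taken smaller than $\dim V$. So Lemma \ref{hopf} applies. Write $G=G_L$. Clearly $L\subset\Lie G$; let $\g l$ be the image of $L$ in $\Lie G_k$.

We claim that $\g l$ is an algebraic Lie algebra. Choose a $G$-lattice $M$ such that $G_k$ embeds in $\GL(M/\pi M)$. Let $x\in L$ have reduction $\bar x=\bar x_s+\bar x_n$. The reduction of $x^\varphi$ acts as $\varphi(\lambda)$ on the generalized $\lambda$-eigenspace of $\bar x$. As $\varphi$ varies, these operators span the algebraic hull of $\bar x_s$. Hence $\g l$ contains this hull, then $\bar x_n$, and then the hull of $\bar x$. The claim follows from Chevalley's criterion \cite[7.3 and 7.7]{Borel}.

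Let $G'\subset G_k$ be the connected subgroup with Lie algebra $\g l$. If $f\in R[G]$ vanishes on $G'$, then $\langle D,f\rangle\subset\pi R$, so $f\in\pi R[G]$ by the definition of $G$. Thus $G'=G_k$. Now Nakayama's lemma gives $L=\Lie G$.
\end{proof}

\subsection{The classification}
By a \emph{triple} $(H,L,\Phi)$ we mean a group $H$, an algebraic lattice $L\subset\g h$, and a subgroup $\Phi\subset H(K)$ which normalizes $L$ and contains $G_L(R)$ with finite index. A morphism of triples is a homomorphism of $K$-groups which respects $L$ and $\Phi$.

\begin{thm}\label{class}
The functor $G\mapsto(G_K,\Lie G,G(R))$ is an equivalence from affine flat $R$-group schemes with generic fibre of finite type to triples. An inverse is $(H,L,\Phi)\mapsto G(L,\Phi)$, and $\pi_0(G_k)=\Phi/G_L(R)$. In particular, the models of $H$ with connected special fibre correspond bijectively to the algebraic lattices in $\g h$.
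\end{thm}
\begin{proof}
Start from $G$, and put $L=\Lie G$ and $\Phi=G(R)$. We have $R[G]\subset R[G_L]$. The resulting morphism $G_L\to G$ is bijective on Lie algebras. It is therefore \'etale modulo each $\pi^{n+1}$, and maps the special fibre of $G_L$ onto $G_k^\circ$. Lifting points, we find
\begin{equation}\label{points}
G_L(R)=\{g\in G(R):\bar g\in G_k^\circ\}.
\end{equation}
So $(H,L,\Phi)$ is a triple and $\pi_0(G_k)=\Phi/G_L(R)$. The equality $R[G]=\Int(\Phi)$ shows that the functor is fully faithful and that $G=G(L,\Phi)$.

Now start from a triple. By Lemma \ref{hopf} applied to $G_L$, each $E_V$ attached to $(L,\Phi)$ is a finite sum of translates of the one attached to $(L,\{e\})$. So $G=G(L,\Phi)$ is defined. We have $\Phi\subset G(R)$ and a morphism $G_L\to G$. Let $G'\subset G_k$ be the image of the special fibre of $G_L$. A function in $R[G]$ which vanishes on the finitely many cosets $\bar\ga G'$, $\ga\in\Phi$, takes $D$ into $\pi R$, and so is divisible by $\pi$. Hence these cosets cover $G_k$, and $G'=G_k^\circ$. As the characteristic is zero, $L\to\Lie G_k$ is onto, so $L=\Lie G$. Finally \eqref{points} gives $G(R)=\Phi\,G_L(R)=\Phi$.
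\end{proof}

\begin{ex}
The automatic blowup of the identity in $H$ corresponds to $L=0$. The blowup of the formal subgroup $y=\exp(\pi x)$ of $\GG_a\times\GG_m$, studied in \cite[Section 4.3]{HdS}, corresponds to $L=R\cdot(1,\pi)$.

The condition on replicas cannot be tested on the fibres. Let $x={\rm diag}(1,\pi,-1-\pi)$ and $L=Rx+\pi^2\g{sl}_3(R)$. Both fibres of $L$ are Lie algebras of algebraic groups, the special one being that of a group $\GG_m\ltimes\GG_a^7$. But $L$ does not contain the replica ${\rm diag}(1,0,-1)$, so it is not the Lie algebra of any model of ${\rm SL}_3$ or ${\rm PGL}_3$.
\end{ex}

\subsection{Finiteness and prudence}
Let $H_L$ be the smallest closed subgroup of $H$ whose Lie algebra contains $L$.

\begin{cor}\label{finite}
Let $G$ correspond to $(H,L,\Phi)$.
\begin{enumerate}
\item $G$ is of finite type if and only if $KL=\g h$.
\item $G$ is prudent if and only if $\Phi H_L=H$.
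\item If $G$ is prudent, the closure in $G$ of the derived group of $H^\circ$ is of finite type. If moreover $H^\circ$ has no nontrivial character over $\overline K$, then $G$ is of finite type.
\end{enumerate}
\end{cor}
\begin{proof}
(1) The group $G_k$ is of finite type and its dimension is the rank of $L$. A model whose special fibre is of finite type and of dimension $\dim H$ is of finite type \cite[Corollary 2]{Fa}. The converse follows from flatness.

(2) The ideal $\g d(G)$ is the annihilator of $D$. For $G_L$ this annihilator is a Hopf ideal, and so it is the ideal of $H_L$. In particular $G_L(R)\subset H_L(K)$. So $\Phi H_L$ is a finite union of cosets, and $\g d(G)$ is its ideal.

(3) By (2), $H_L=H^\circ$. A Lie algebra and its algebraic hull have the same derived algebra \cite[7.9]{Borel}, so $[\g h,\g h]\subset KL$. The closure in question has Lie algebra $L\cap[\g h,\g h]$, and (1) applies. If $H^\circ$ has no characters, its abelianization is a vector group. Then every subspace of $\g h$ containing $[\g h,\g h]$ is an algebraic subalgebra, and $KL=\g h$.
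\end{proof}

\section{Semisimple generic fibres in arbitrary characteristic}\label{semisimple}

The \emph{simple factors} of a connected semisimple group $H$ are those of its adjoint group, taken over a finite extension of $K$ which splits it. We call $H$ \emph{exceptional} if ${\rm char}\,K=2$ and some factor has type $B_n$ or $C_n$ with $n\ge2$ or type $F_4$, or if ${\rm char}\,K=3$ and some factor has type $G_2$.

\begin{thm}\label{rigid}
Let $H$ be connected, semisimple and not exceptional. Let $G$ be a prudent model of $H$ with reduced special fibre. Then $G$ is smooth and of finite type if and only if $G(R)$ has relatively compact image in no simple factor.
\end{thm}

The condition is necessary. Indeed, if $G$ is smooth, a nonconstant function $f$ on a simple factor can be normalized so that $f-f(e)$ is regular on $G^\circ$ with nonconstant reduction, after a finite extension of $R$. It then takes infinitely many values modulo the maximal ideal on $G(R)$. If ${\rm char}\,k=0$, sufficiency follows from Corollary \ref{finite}. \emph{For the rest of this section ${\rm char}\,k=p>0$.}

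\subsection{Pro-algebraic groups}
Following Greenberg, we view $R_n$ as an affine space over $k$, and we ignore purely inseparable maps. A subgroup of $\GL_d(R)$ or of $R^d$ is \emph{pro-algebraic} if it is $\pi$-adically closed and all its reductions are Zariski closed. It is \emph{connected} if all its reductions are. We use the following standard consequences of the descending chain condition in algebraic groups; compare \cite{Serre}. A decreasing sequence of cosets of pro-algebraic groups has nonempty intersection. Kernels and images of pro-algebraic groups under polynomial homomorphisms are pro-algebraic. Such a group $\Ga$ has an identity component $\Ga^\circ$, whose reductions are the identity components of the reductions of $\Ga$.

\begin{lem}\label{greenberg}
If $G$ is a model with reduced special fibre, then $G(R)$ is pro-algebraic, it maps onto $G(k)$, and $R[G]=\Int(G(R))$. In particular, if $G$ is prudent then $G(R)$ is Zariski dense in $H$.
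\end{lem}
\begin{proof}
Choose a morphism $G\to\GL_d$ which is a closed immersion over $K$. The inverse image of $R[G]$ in $K[\GL_d]$ defines a model $N$ of $\GL_{d,K}$. The ideal of $G$ in $N$ is divisible, so $N_k=G_k$ and $N(R)=G(R)$. The terms $N_n$ of the standard sequence of $N\to\GL_d$ are smooth. Each $N_{n+1}(R)$ is the inverse image of $B_n(k)$ in $N_n(R)$. So these groups and their intersection $G(R)$ are pro-algebraic.

Let $g\in G(k)$. The points of $N_n(R)$ which lift the image of $g$ form a coset of a pro-algebraic group, and these cosets decrease with $n$. A common point lifts $g$. As $G_k=\varprojlim B_n$ is reduced, $G(k)$ is schematically dense in it, and we conclude as in Lemma \ref{lieG}. Finally, a function vanishing on $G(R)$ now lies in $\g d(G)$.
\end{proof}

\subsection{Thick sets}
In what follows, varieties are geometrically integral.

\begin{dfn}
Let $C$ be a $K$-variety of dimension $d$. A set $X\subset C(K)$ is \emph{thick} if there are $u_1,\dots,u_d\in K(C)$ and a subset $X_0\subset X$, on which the $u_i$ are defined and take values in $R$, such that the reduction of $u(X_0)$ is Zariski dense in $k^d$.
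\end{dfn}

\begin{lem}\label{thick}\leavevmode
\begin{enumerate}
\item $X$ is thick if and only if, for some ultrafilter $\cu$ on $X$, evaluation embeds $K(C)$ in the ultrapower $K^\cu$, and the induced valuation ring $O\subset K(C)$ has a residue field of transcendence degree $d$ over $k$. In this case $O$ is essentially of finite type over $R$, with uniformizer $\pi$.
\item Products of thick sets are thick, and so are their images under dominant morphisms. If $\psi$ is a morphism between varieties of equal dimension and $\psi(X)$ is thick, then $X$ is thick.
\item If $X\subset R^d$ is thick in $K^d$, there is an $N$ such that every subset of $R^d$ with the same reduction modulo $\pi^N$ is thick.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Given $u$ and $X_0$, choose $\cu$ containing all the sets $\{x\in X_0:P(\overline{u(x)})\ne0\}$, for $0\neq P\in k[T_1,\dots,T_d]$. The $u_i$ are then a transcendence basis of $K(C)$. A nonzero function on an affine open set where the $u_i$ are regular divides a nonzero polynomial in $u$, so it is nonzero almost everywhere. This gives the embedding. The ring $O$ extends the Gauss valuation of $K(u)$. It is therefore a localization of the normalization of $R[u]$ in $K(C)$, which is finite over $R[u]$ because $R$ is excellent. Its value group lies in $\ZZ^\cu$ and contains $\ZZ$ with finite index, so it is $\ZZ$. Conversely, take $u_i\in O$ with algebraically independent residues.

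(2) The assertion on images follows from (1), since the transcendence degree of a residue field extension is at most that of the field extension. The other two follow from the definition, as thick sets are Zariski dense.

(3) Write $u_i=f_i/g_i$, where $f_i$ and $g_i$ are polynomials and $g_i\in O^\times$. Shrink $X_0$ within $\cu$ so that the $g_i$ take unit values on it. For large $N$, the classes of $f_i(x)$ and $g_i(x)$ in $K/\pi R$ depend only on $x$ modulo $\pi^N$.
\end{proof}

By (1), thickness may be checked after a finite extension of $K$.

\begin{prp}\label{thickfinite}
Let $H$ be connected and let $G$ be a model with reduced special fibre. If $G(R)$ is thick in $H$, then $G$ is smooth and of finite type.
\end{prp}
\begin{proof}
Let $G_0$ be the group smoothening \cite[7.1]{BLR} of a model of finite type to which $G$ maps. Smoothening does not change the $R$-points, so $R[G_0]\subset\Int(G(R))=R[G]$. Consider the standard sequence of $G\to G_0$. Let $\omega_n$ generate the invariant forms of top degree $d$ on $G_n$, and let $c_n$ be the codimension of $B_n$ in $G_n\ot k$. Up to a unit, $\omega_{n+1}=\pi^{-c_n}\omega_n$.

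The ring $O$ of Lemma \ref{thick} contains every $R[G_n]$. So all the $\omega_n$ lie in the image of the finite $O$-module $\Omega^d_{O/R}$ in $\Omega^d_{K(H)/K}$. Therefore $c_n=0$ for some $n$. Then $G_{n+1}$ is the open subgroup of $G_n$ with special fibre $B_n$, and the sequence stops there.
\end{proof}

\subsection{Connected rings are thick}
Rings in this subsection need not have a unit. The letter $q$ denotes a power $p^e$ with $e\ge0$ if ${\rm char}\,K=p$, and $q=1$ otherwise.

\begin{lem}\label{scalars}
Let $Z\subset(\pi R)^m$ be a nonzero connected pro-algebraic subring whose $m$ projections are injective. Identify $Z$ with its first projection. Let $E\subset K$ be its field of fractions, and $\tau_j:E\to K$ the embeddings given by the projections.
\begin{enumerate}
\item $E$ is closed in $K$, its valuation ring $O_E$ has residue field $k$, and $Z$ contains a nonzero ideal $\g a$ of $O_E$.
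\item If $\tau_i\ne\tau_j^q$ for all $i\ne j$ and all $q$, then $\g a$ is thick in $K^m$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let ${\rm gr}^n\subset k$ be the image of $Z\cap\pi^nR$ in $\pi^nR/\pi^{n+1}R$. The first nonzero one, ${\rm gr}^{n_0}$, is a quotient of $Z$. It is therefore connected, and equal to $k$. Multiplying by $0\neq z\in Z$ gives ${\rm gr}^{n_0+v(z)}=k$. The values $v(z)$ form a semigroup which contains all large elements of $v(E^\times)$. By successive approximation, $Z$ contains every element of large valuation in the closure of $E$. This proves (1).

(2) Write $\g a=z_0O_E$. From $\tau_j(\g a)\subset\pi R$ we see that $\tau_j$ is a local homomorphism $O_E\to R$. Let $\sigma_j:k\to k$ be its reduction. The graph of $\sigma_j$ is the image of the pro-algebraic group $\g a$ under the reduction of $z\mapsto(z/z_0,\tau_j(z)/\tau_j(z_0))$, so it is Zariski closed. Thus some $p$-power of $\sigma_j$ is a multiplicative polynomial, and $\sigma_j(a)=a^{p^{e_j}}$ with $e_j\in\ZZ$.

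Suppose that ${\rm char}\,K=p$. Then $k\subset O_E$, and $\tau_j=\sigma_j$ on $k$. Let $e=\max e_j$. By Lemma \ref{thick}(2) we may replace each $\tau_j$ by its $p^{e-e_j}$-th power. The new embeddings are distinct, hence linearly independent, and they agree on $k$. So the image of $\g a$ is a $k$-subspace which spans $K^m$. It contains the $k$-span of a basis, which is thick.

Suppose that ${\rm char}\,K=0$. Let $W$ be the ring of Witt vectors of $k$, with Frobenius $F$. Then $\g a$ has a finite $W$-basis $(b_l)$, and
\[
\tau_j\Bigl(\sum_lw_lb_l\Bigr)=\sum_lF^{e_j}(w_l)\,\tau_j(b_l).
\]
Among the indices $j$ with a given value of $e_j$, the vectors $(\tau_j(b_l))_l$ are linearly independent, because the $\tau_j$ are. So the image of $\g a$ is the image, under a surjective linear map, of a product of sets $\{(w,Fw,\dots,F^Nw):w\in W\}$. These sets are thick. Indeed, $(w,Fw,\dots,F^Nw)$ is the ghost vector of an element of $W_{N+1}(W)$ whose reduction is the image of $w$ in $W_{N+1}(k)$, so the Witt coordinates serve as the functions $u_i$.
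\end{proof}

\begin{prp}\label{matrices}
Let $A\subset\prod_i\pi M_{n_i}(R)$ be a connected pro-algebraic subring of a finite product, whose $i$-th projection spans $M_{n_i}(K)$ for each $i$. Suppose that no identity $\tr a_i=(\tr a_j)^q$ with $i\ne j$ holds on $A$. Then $A$ is thick in $\prod_iM_{n_i}(K)$.
\end{prp}
\begin{proof}
Let $P_i$ be the kernel of the $i$-th projection, and group the indices into classes according to equality of the $P_i$. Fix a class $J$. The projection $A_J$ of $A$ to the factors in $J$ is a prime ring, and it embeds in each of these factors.

The centre of $A_J$ consists of tuples of scalars. Let $Z$ be its identity component, which is an ideal of the centre. A multilinear central polynomial for $M_{n_i}$, with $i\in J$, does not vanish on the spanning set $A_J$. Its values lie in $Z$, as $A_J$ is connected. So $Z\neq0$, and Lemma \ref{scalars}(1) applies. By Posner's theorem, $Q=EA_J$ is a central simple $E$-algebra. (For central polynomials and Posner's theorem see \cite[Chapter 1]{Rowen}.) For $j\in J$ the projection induces an isomorphism $Q\ot_{E,\tau_j}K\simeq M_{n_j}(K)$, so $\tr a_j=\tau_j({\rm Trd}\,a)$. Hence the hypothesis of Lemma \ref{scalars}(2) holds.

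Let $I$ be a nonzero ideal of $A_J$. It contains an $E$-basis $(a_l)$ of $Q$, and therefore contains $\bigoplus_l\g a\,a_l$. This has two consequences. First, $I$ is thick in $\prod_{j\in J}M_{n_j}(K)$, since the $a_l$ form a basis in each factor. Second, $I$ is open in $Q$. As $A_J^N$ consists of matrices divisible by $\pi^N$, the ring $A_J/I$ is nilpotent, and no quotient of it spans a matrix algebra.

The second consequence shows that there are no strict inclusions among the $P_i$. So each $P_j$ with $j\notin J$ has nonzero image in the prime ring $A_J$. The product $I_J$ of these ideals then has nonzero image in $A_J$, and vanishes outside $J$. (If there is only one class, put $I_J=A$.) The subset $\bigoplus_JI_J$ of $A$ is thick.
\end{proof}

\subsection{Connected groups are thick}

\begin{thm}\label{connected}
Let $H$ be connected, semisimple and not exceptional. Every connected pro-algebraic Zariski dense subgroup $\Ga\subset H(K)$ is thick.
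\end{thm}

\begin{proof}[Proof that Theorem \ref{connected} implies Theorem \ref{rigid}]
By Lemma \ref{greenberg}, $G(R)$ is pro-algebraic and Zariski dense. So the Zariski closure of $G(R)^\circ$ is normal in $H$. If $G(R)^\circ$ had trivial image in a simple factor, the image of $G(R)$ there would have finite reductions, and would be relatively compact. Hence $G(R)^\circ$ is Zariski dense. It is therefore thick, and Proposition \ref{thickfinite} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connected}]
Extending $K$ and using Lemma \ref{thick}(2), we may assume that $H=\prod H_i$ with each $H_i$ split, simple and adjoint. Choose embeddings $H_i\subset\GL_{d_i}$ for which $\Ga\subset\prod\GL_{d_i}(R)$. Let $\Ga(N)$ be the kernel of reduction modulo $\pi^N$, and put $\Delta=\Ga(1)^\circ$. The Zariski closure $H'$ of $\Delta$ is normal in $H$. So $H=H'\times H''$, where both groups are products of factors $H_i$.

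\medskip
\emph{Step 1. It suffices to find, for each $i$, a subvariety $C\subset H$ with nonconstant projection to $H_i$ such that $\Ga\cap C$ is thick in $C$.}

The sets $\ga CC^{-1}\ga^{-1}$, with $\ga\in\Ga$, generate a closed connected subgroup, which is the product of finitely many of them \cite[2.2]{Borel}. This subgroup is normal, so it contains $H_i$. Doing this for all $i$, we obtain a dominant morphism from a product of such varieties $C$ onto $H$ which takes points of $\Ga$ to points of $\Ga$. Apply Lemma \ref{thick}(2).

\medskip
\emph{Step 2. The factors of $H''$.}

Let $H_i$ be one of them. Since $\Ga$ is connected, it acts trivially on the components of each reduction of $\Ga(1)$, so $[\Ga,\Ga(1)]\subset\Delta$. Hence $\Ga(1)$ has central, and thus trivial, image in $H_i$. The projection to $H_i$ therefore factors through the connected algebraic $k$-group $B=\Ga/\Ga(1)$, and it has dense image. It kills the radical of $B$. On some almost simple factor of the semisimple quotient it is nontrivial, and so has central kernel. Fix a prime $\ell\neq p$. It follows that the $\ell$-power torsion of a maximal torus of $B$ has infinite image in $H_i$.

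The quotients $\Ga(N)/\Ga(N+1)$ are $\mathbf F_p$-vector spaces. So finite $\ell$-subgroups of $B$ lift to $\Ga$, uniquely up to conjugation by $\Ga(1)$, and the above torsion group lifts to a subgroup $\Sigma\subset\Ga$. This group is abelian and divisible, and is diagonalizable over $K$. Its Zariski closure is a split torus $C=\GG_m^r$ with nontrivial image in $H_i$. No nontrivial character of $C$ kills $\Sigma$. The same holds for the reduction of $\Sigma$, because reduction is injective on $\ell$-power roots of unity. So this reduction is dense in $\GG_{m,k}^r$, and $\Sigma$ is thick in $C$.

\medskip
\emph{Step 3. The group ring of $\Delta$.}

From now on $i$ runs over the factors of $H'$. As $H$ is not exceptional, the image $V_i\subset\g h_i$ of the Lie algebra of the simply connected cover is an absolutely simple $H_i$-module \cite[Proposition 1.11]{Pink}. It contains all root spaces, and $H_i$ acts trivially on $\g h_i/V_i$. As $H_i$ is adjoint, $\g h_i$ has no nonzero invariants. We give each subspace of $M_{d_i}(K)$ the lattice induced by $M_{d_i}(R)$.

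Let $\g J$ be the augmentation ideal of $\ZZ[\Delta]$, acting by conjugation. Let $A$ be the $\pi$-adic closure of its image in $\prod\End V_i$. Each reduction of $A$ is the group generated by the irreducible constructible set $\{\ga-1:\ga\in\Delta\}$, which contains $0$. So $A$ is a connected pro-algebraic ring, and its elements are divisible by $\pi$. It spans each $\End V_i$, by density and Burnside's theorem. An identity between traces as in Proposition \ref{matrices} would equate nonconstant functions on two different factors of $H'$, so there is none. Hence $A$ is thick. By Lemma \ref{thick}(3), so is the image of $\g J$.

Choose $b_1,\dots,b_s\in\g J$ having no nonzero common kernel in any $\g h_i$. Note that $b_r\g h_i\subset V_i$.

\medskip
\emph{Step 4. The factors of $H'$.}

Choose a regular semisimple element $\ga_0\in\Delta$ of $H'$. Let $C\subset H'$ be the variety of commutators $[x,\ga_0]=x\ga_0x^{-1}\ga_0^{-1}$. It has nonconstant projection to each factor of $H'$. Put $\g m_i=(1-\Ad\ga_0)\g h_i$. This is the sum of the root spaces for the torus which centralizes $\ga_0$. Thus $\g m_i\subset V_i$, and $\g m=\bigoplus\g m_i$ has dimension $\dim C$. Choose linear projections $\lambda_i:M_{d_i}(K)\to\g m_i$ and put $\mu_i=\lambda_i\circ(1-\Ad\ga_0)$, so that $\mu_i(V_i)=\g m_i$.

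Below, $c$ denotes constants independent of $N$ and $y$, and $O(\pi^n)$ denotes a matrix divisible by $\pi^n$. The group $\Delta\cap\Ga(N)$ is normal in $\Delta$ with nilpotent quotient, so it is Zariski dense in $H'$. Choose $y$ in it with all components $y_i\neq1$, and write
\[
y_i=1+\pi^{N_i}Y_i,\qquad N_i\ge N,\quad Y_i\in M_{d_i}(R)\smallsetminus\pi M_{d_i}(R).
\]
Expanding the equations of $H_i$ at the identity gives $Y_i=Y_i'+O(\pi^{N-c})$ with $Y'_i\in\g h_i$. Put $X_{i,r}=b_rY_i'\in V_i$. By the choice of the $b_r$, for large $N$ and each $i$, some $X_{i,r}$ is not divisible by $\pi^c$.

For $a=\sum\pm\ga_l\in\ZZ[\Delta]$, let $y^a\in\Delta$ be the product of the $\ga_ly^{\pm1}\ga_l^{-1}$ in some order. Then $y^a_i=1+\pi^{N_i}aY_i+O(\pi^{2N_i})$. For $\mathbf a=(a_1,\dots,a_s)\in\g J^s$ put $x(\mathbf a)=y^{\sum a_rb_r}$. Define a morphism $u:C\to\g m$ by $u(g)_i=\pi^{-N_i}\lambda_i(g_i-1)$. We obtain
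\begin{equation}\label{approx}
u([x(\mathbf a),\ga_0])=\Lambda(\mathbf a)+O(\pi^{N-c}),\qquad
\Lambda(\mathbf a)_i=\mu_i\Bigl(\sum_ra_rX_{i,r}\Bigr).
\end{equation}
Here $\Lambda:\prod_i(\End V_i)^s\to\g m$ is linear. The bound on the $X_{i,r}$ shows that the image under $\Lambda$ of the lattice of the source contains $\pi^c$ times the lattice of $\g m$. So the error in \eqref{approx} can be absorbed into the argument: the left side equals $\Lambda(\mathbf a')$, with $\mathbf a'\equiv\mathbf a$ modulo $\pi^{N-c}$.

The image of $\g J^s$ is thick and does not depend on $N$. By Lemma \ref{thick}(3), the set of all $\mathbf a'$ is thick when $N$ is large. Its image under the surjection $\Lambda$ is thick in $\g m$, and is contained in $u(\Delta\cap C)$. As $\dim C=\dim\g m$, the set $\Delta\cap C$ is thick in $C$. Step 1 concludes the proof.
\end{proof}

\begin{rmk}
The special fibre must be reduced in Theorem \ref{rigid}. Over $W(k)$, the divided power envelope of the identity in ${\rm SL}_2$ is a model whose $R$-points form an open subgroup. It is therefore prudent. Its special fibre has dimension zero, so it is not of finite type. We have not decided whether the theorem holds for exceptional $H$.
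\end{rmk}

\section{Applications to Tannakian envelopes and Galois groups}\label{galois}
In this section $k$ has arbitrary characteristic unless stated otherwise.

\begin{cor}\label{abstract}
Let $H$ be connected, semisimple and not exceptional. Let $\Ga\subset H(K)$ be a bounded Zariski dense subgroup whose image in each simple factor is not relatively compact. Then $\Int(\Ga)$ is a finitely generated $R$-algebra, and its spectrum is a smooth group scheme.
\end{cor}
\begin{proof}
By Lemma \ref{hopf}, $\Int(\Ga)$ is the ring of the model $G(0,\Ga)$. Its reduction is a ring of $k$-valued functions on $\Ga$, hence is reduced. It is prudent because $\Ga$ is dense. Apply Theorem \ref{rigid}.
\end{proof}

\begin{cor}\label{proper}
Let $G=\Gal'(\ce)$, for a $\cd$-module $\ce$ on a proper smooth $R$-scheme, and let $H=G_K$.
\begin{enumerate}
\item If ${\rm char}\,k=0$ and $H^\circ$ has no nontrivial character over $\overline K$, then $G$ is of finite type.
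\item If $H$ is smooth, connected, absolutely almost simple and not exceptional, then either $G$ is smooth and of finite type, or $G_k$ is pro-\'etale.
\end{enumerate}
\end{cor}
\begin{proof}
The group $G$ is prudent, so Corollary \ref{finite} gives (1), and (2) when ${\rm char}\,k=0$. Suppose that ${\rm char}\,k=p$. The representations of $G_k$ form a full tensor subcategory of the stratified bundles on $X_k$ which is closed under subobjects. So $G_k$ is a quotient of the stratified fundamental group, and is reduced \cite[Corollary 12]{dS}. If $G$ is not smooth and of finite type, Theorem \ref{rigid} shows that $G(R)$ has relatively compact image in the adjoint group. Then $G(R)^\circ$ is trivial, and $G(R)$ is profinite. By Lemma \ref{greenberg}, all algebraic quotients of $G_k$ are finite.
\end{proof}

A flat group scheme is \emph{strictly pro-algebraic} if it is a limit of flat group schemes of finite type with faithfully flat transition maps.

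\begin{cor}\label{SA}
Suppose that ${\rm char}\,k=0$. The Tannakian envelope $\Pi$ over $R$ of a finitely generated group $\Ga$ is strictly pro-algebraic if and only if every subgroup of finite index in $\Ga$ has finite abelianization.
\end{cor}
\begin{proof}
The group $\Pi$ is the limit of its faithfully flat quotients $G$ whose generic fibre $H$ is of finite type \cite[Theorem 2.17]{DHdS}. The image of $\Ga$ is dense in both fibres of such a $G$ \cite[Proposition 4.13]{HdS}. In particular $G$ is prudent. If the condition on $\Ga$ holds, the abelianization of $H^\circ$ has a finite dense subgroup and is trivial. Then $G$ is of finite type by Corollary \ref{finite}.

Conversely, let $\Ga'$ have finite index and let $\chi:\Ga'\to\ZZ$ be onto. Let $\Ga'$ act on $M=R^3$ through the dense homomorphism $(\chi,e^{\pi\chi})$ to $\GG_a\times\GG_m\subset\GL_3$. Suppose that $\Pi$ is strictly pro-algebraic. The representation of $\Ga$ induced from $M$ then comes from a quotient $G$ of finite type. The group $H^\circ$ preserves $M_K$, and acts on it through a surjection $(a,y):H^\circ\to\GG_a\times\GG_m$. The functions
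\[
f_n=\pi^{-n-1}\Bigl(y-\sum_{i\le n}(\pi a)^i/i!\Bigr)
\]
take integral values on the elements of $\Ga'$ which lie in $G^\circ(R)$. These are dense in $G_k^\circ$, so $f_n$ is regular on $G^\circ$. Hence $\pi^{-n-1}(dy-\pi\,da)$ is integral on $\Lie G$ for all $n\ge1$. As $\Lie G$ spans $\g h$, we get $dy=\pi\,da$ on $\g h$. This contradicts the surjectivity of $(a,y)$.
\end{proof}

By Theorem \ref{HdS}(3), the relative fundamental group scheme of a proper smooth $\CC[[t]]$-scheme $X$ is therefore strictly pro-algebraic exactly when all finite \'etale covers of $X_k$ have first Betti number zero.

\section{The inverse problem of differential Galois theory}\label{patch}
In this section $R=\CC[[t]]$, so that $\cd$-modules are integrable connections.

\begin{thm}\label{inverse}
Let $G$ be an affine flat $R$-group scheme whose generic fibre $H$ is of finite type. There are a smooth curve $X$ over $R$, with geometrically connected fibres and an $R$-point, and a vector bundle with connection $\ce$ on $X$, such that $\Gal'(\ce)\simeq G$. One can take $X$ proper if and only if $G$ is prudent.
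\end{thm}

\subsection{A criterion}
\begin{lem}\label{criterion}
Let $F$ be an exact $R$-linear tensor functor from the representations of $G$ on free modules to the vector bundles with connection on $X$, such that $x_0^*F$ is the forgetful functor. Suppose that, for every $M$, each subconnection of $F(M)_K$ has an $H$-stable fibre at $x_0$, and each subconnection of $F(M)_k$ has a $G_k$-stable fibre at $x_0$. If $M_0\ot K$ is a faithful representation of $H$, then $\Gal'(F(M_0))\simeq G$.
\end{lem}
\begin{proof}
Each $M$ is a subquotient of a sum of tensor products of $M_0$ and $M_0^\vee$. This holds over $K$, and it then holds over $R$ because two lattices in $M_K$ are commensurable. So $F$ takes values in $\langle F(M_0)\rangle_\ot$, and defines a morphism from $G'=\Gal'(F(M_0))$ to $G$. The map $K[H]\to K[G']$ is onto, as the coefficients of $M_0$ and $M_0^\vee$ generate $K[G']$.

Let $f(g)=\xi(gm)$ be a matrix coefficient of $M$; every element of $R[G]$ has this form. If $f$ vanishes on $G'_K$, then $\xi$ kills the $G'_K$-submodule generated by $m$. This submodule is $H$-stable by hypothesis, so $f=0$. The same argument shows that $k[G]\to k[G']$ is injective. Thus $R[G]\to R[G']$ is bijective over $K$ and injective modulo $t$, and so it is bijective.
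\end{proof}

\subsection{The special fibre}
The algebraic group $G_k$ has a finitely generated dense subgroup \cite{TT}. Lift its generators to $G(R)$, using Lemma \ref{lieG}. Let $C_0$ be a complex smooth projective curve whose genus is at least the number of generators, and put $C=C_0\ot R$. We get a homomorphism $\pi_1(C_0^{\rm an},x_0)\to G(R)$ with dense image in $G_k$. Theorem \ref{HdS}(3) turns it into an exact tensor functor $F_1$ from representations of $G$ to connections on $C$. This functor satisfies the hypothesis of Lemma \ref{criterion} on the special fibre.

A function in $R[G]$ which vanishes on the image of $\pi_1$ is divisible by $t$, and by iteration it lies in $\g d(G)$. So if $G$ is prudent, this image is also dense in $H$, and Lemma \ref{criterion} applies with $X=C$. Together with Theorem \ref{HdS}(2), this proves the last assertion of Theorem \ref{inverse}. In general we shall enlarge the group on the generic fibre by modifying $F_1$ inside one residue disc.

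\subsection{Patching on the generic fibre}
The functor $F_1$ extends to representations $V$ of $H$, with values in connections on $C_K$. Fix a point $b\ne x_0$ of $C_0$ and a local parameter $z$ at $b$. Let $\mathbf D=\{|z|<1\}$ be the residue disc of $b$ in the rigid curve $C_K^{\rm an}$. A connection over $R[[z]]$ has a basis of horizontal sections, because $R\supset\QQ$. So a path from $x_0$ to $b$ identifies $F_1(V)|_{\mathbf D}$ with $(\co\ot V,d)$, compatibly with tensor products.

Over a suitable $K'=\CC((s))$, with $s^e=t$, choose elements $\theta_1,\dots,\theta_r$ of the following two kinds:
\begin{enumerate}
\item the members of a basis of $\g h\ot K'$, scaled so that their eigenvalues have positive valuation;
\item an element of finite order of $H(K')$ in each geometric component of $H$ \cite[Lemme 5.11]{BS}.
\end{enumerate}
A subspace of $V_{K'}$ which is stable under all of them is $H$-stable. To an element $\theta$ of either kind we attach an operator $\alpha$ on $V_{K'}$, functorially in $V$. For the first kind, $\alpha$ is the action of $\theta$. For the second kind, $\alpha$ acts as $\nu$ on the $e^{2\pi i\nu}$-eigenspace of $\theta$, where $\nu\in[0,1)$. In both cases $\alpha$ and $\theta$ have the same stable subspaces. The eigenvalues of $\alpha$ are integral over $R$, and no two of them differ by a nonzero integer.

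For $1\le j\le r$ and $\sigma\in\Gal(K'/K)$, attach the element $\sigma(\theta_j)$ to the point $c=\sigma(js)$. The discs $\mathbf D_c=\{|z-c|\le|s|^2\}$ are pairwise disjoint and lie in $\mathbf D$. On $\mathbf D_c$, with $w=z-c$, consider
\[
\bigl(\co\ot V,\ d-\alpha\,d\log(1-t^3/w)\bigr).
\]
This connection has logarithmic poles at $w=0$ and $w=t^3$. On the circle $|w|=|s|^2$ it has the convergent fundamental solution $Y=(1-t^3/w)^\alpha$. Let $\Omega\subset C^{\rm an}_{K'}$ be the complement of the open discs $|z-c|<|s|^2$. Glue $F_1(V)|_\Omega$ to the above connections along the circles, sending a horizontal section $m\in V$ to $Ym$.

The result is algebraic by rigid GAGA \cite{FvdP}. It descends to $K$, since the construction is Galois equivariant. Let $Z\subset C$ be the closure of the set of poles; it meets $C_0$ only in $b$. Put $X=C\smallsetminus Z$, an affine scheme. We have obtained an exact functor $F_K$ from representations of $H$ to connections on $X_K$.

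It is a tensor functor. Indeed, the operators $\alpha_{V\ot V'}$ and $\alpha_V\ot1+1\ot\alpha_{V'}$ commute, and their difference is semisimple with integer eigenvalues. So the tensor structure of $F_1|_\Omega$ extends meromorphically over each $\mathbf D_c$, with zeros and poles only on $Z$.

\begin{lem}\label{sub}
Every subconnection of $F_K(V)$ is $F_K(V')$ for a subrepresentation $V'\subset V$.
\end{lem}
\begin{proof}
Extend the subconnection to a subbundle $\mathcal N$ on $C_K$. On the connected space $\Omega\cap\mathbf D$ the connection is trivial. So there $\mathcal N=\co\ot V'_{K'}$ for a subspace $V'$, which is defined over $K$ by Galois invariance.

Consider one disc $\mathbf D_c$, and put $w_1=w-t^3$. Formally at $w_1=0$, a gauge transformation which is a power series in $\alpha$ turns the connection into $d-\alpha\,dw_1/w_1$. As the eigenvalues of $\alpha$ do not differ by nonzero integers, its formal subconnections are constant and given by $\alpha$-stable subspaces. So $\mathcal N$ agrees with $\co\ot V''$ formally at this point, for an $\alpha$-stable subspace $V''$, and hence on all of $\mathbf D_c$. On the boundary circle we get $\co\cdot YV'_{K'}=\co\ot V''=\co\cdot YV''$. Therefore $V'_{K'}=V''$ is $\alpha$-stable.

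As this holds for every disc, $V'$ is $H$-stable. The subbundles $\mathcal N$ and $F_K(V')$ agree on a nonempty open set, so they are equal.
\end{proof}

\subsection{End of the proof of Theorem \ref{inverse}}
Let $\widehat X$ be the $t$-adic completion of $X$. Its generic fibre is the complement of $\mathbf D$ in $C_K^{\rm an}$, where $F_K$ and $F_1$ agree by construction. Let $M$ be a representation of $G$ on a free module. By formal gluing \cite[Tag 05ES]{Stacks}, $F_K(M_K)$ and $F_1(M)|_{\widehat X}$ define a vector bundle $F(M)$ on $X$. Its module of sections is the intersection of their modules of sections, so it inherits the connection. The functor $F$ is an exact tensor functor, and $x_0^*F=x_0^*F_1$ is the forgetful functor.

The hypothesis of Lemma \ref{criterion} on the generic fibre holds by Lemma \ref{sub}. On the special fibre, $F(M)_k$ is the restriction of $F_1(M)_k$ to $C_0\smallsetminus\{b\}$. Its subconnections extend to $C_0$, so their fibres are $G_k$-stable. Lemma \ref{criterion} now gives $\Gal'(F(M_0))\simeq G$. \qed

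\end{document}
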